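# Maximum weight clique-free t-matchings in general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let t ≥ 3. We show that a maximum weight t-matching containing no K_{t+1} can be found in strongly polynomial time in an arbitrary graph, provided that the weights are vertex-induced on every K_{t+1}. The number t may be part of the input. This was previously known for graphs of maximum degree at most t+1, and without the assumption on the weights the problem is NP-hard. We also prove that the optimum weight is an M-concave function of the degree sequence. The algorithm adds a virtual edge between every two vertices and adjusts the prices of these edges. When the prices balance, they form a tree metric, and the cliques that still matter are vertex-disjoint.

## 1 Introduction

A set M of edges of a simple graph G is a ***t-matching*** if no vertex meets more than t edges of M. By a ***clique*** we always mean a subgraph isomorphic to K_{t+1}. Some cliques of G, typically all of them, are ***forbidden***. An edge set is ***clique-free*** if it contains no forbidden clique. By Brooks' theorem, for t ≥ 3 the t-matchings with no clique are exactly the t-colourable ones.

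A weight function w is ***vertex-induced*** on a subgraph K if there are potentials p(v), v ∈ V(K), with w(uv) = p(u) + p(v) for every edge uv of K. We study the problem of finding a maximum weight clique-free t-matching when w is vertex-induced on each forbidden clique. Different cliques may use different potentials, and edges outside forbidden cliques have arbitrary weights.

Paluch and Wasylkiewicz [19] solved this problem in graphs of maximum degree at most t+1. There, two cliques that meet are almost identical, so gadgets for a disjoint family of cliques suffice. In a general graph there may be exponentially many cliques, overlapping in arbitrary ways.

### 1.1 Our results

We remove the degree bound.

**Theorem 1.** *There is a strongly polynomial algorithm that finds a maximum weight clique-free t-matching, given a simple graph G, an integer t ≥ 3, a membership test for the forbidden cliques, and rational weights that are vertex-induced on every forbidden clique.*

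Adding a large constant to all weights shows that optimal clique-free t-factors can be found as well. The assumption on the weights cannot be dropped unless P = NP (Observation 1).

The algorithm rests on an exchange property. A *step towards* an integer vector y changes one coordinate by 1 so that it gets closer to y.

**Theorem 2.** *Let the weights be vertex-induced on every forbidden clique. Let X and Y be clique-free t-matchings, and let u be a vertex with deg_X(u) ≠ deg_Y(u). In polynomial time one can find clique-free t-matchings X′, Y′ ⊆ X ∪ Y such that*

1. *deg_{X′} arises from deg_X by two steps towards deg_Y, the first of them at u;*
2. *deg_{X′} + deg_{Y′} = deg_X + deg_Y and w(X′) + w(Y′) = w(X) + w(Y).*

Thus the maximum weight of a clique-free t-matching with a given degree sequence is an M-concave function on a constant-parity jump system, in the sense of Murota [16]. M-concavity is conjectured in [19] for graphs of maximum degree at most t+1, with both K_{t+1} and K_{t,t} forbidden. Theorem 2 proves the K_{t+1} version for all graphs. Our results do not cover K_{t,t} or the other complete partite graphs treated in [19].

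### 1.2 Related work

Unweighted t-matchings without t-regular complete partite subgraphs were computed for maximum degree t+1 by Bérczi and Végh [2] and by Kobayashi and Yin [13]. For fixed t, Iwamasa, Kobayashi and Takazawa [8] extended this to maximum degree 2t−1 and to edge-disjoint forbidden subgraphs. With vertex-induced weights, the K_{t,t}-free problem in bipartite graphs was solved by Makai [15] and Takazawa [21].

For t = 2, maximum triangle-free 2-matchings can be found by the algorithms of Hartvigsen [7] and Paluch [18]. Kobayashi [10] solved the weighted problem for edge-disjoint triangles. Approximation schemes were recently given for weighted triangle-free [3] and unweighted square-free [17] 2-matchings.

Kobayashi, Szabó and Takazawa [12] proved the unweighted jump system property, and also M-concavity for K_{t,t} in bipartite graphs. M-concavity is known for triangles [9] and for squares in subcubic graphs [1].

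Several of our tools have precedents. Modifying two solutions simultaneously along a trail is the method of [1, 9, 12]. Our first gadget is a half-edge gadget in the spirit of [19], and the second resembles the reductions in [3, 11]. Saturating an instance with extra edges goes back to Lovász's proof of Tutte's theorem [14]. Petrache and Züst [20] obtained tree metrics as duals of minimum matchings in metric spaces. The outer loop of our algorithm is a discrete form of the Frank–Wolfe method [5].

## 2 Preliminaries

We identify a subgraph with its edge set and write ⊕ for symmetric difference. Auxiliary graphs may have parallel edges and loops, and a loop contributes 2 to the degree. Each auxiliary graph has a simple subgraph of ***ordinary*** edges that contains all forbidden cliques. We prove and use Theorem 2 in this generality. Note that a clique contained in a t-matching is a connected component of it.

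**Observation 1.** *For every fixed t ≥ 3, the problem is NP-hard for arbitrary weights.*

*Proof.* Satisfiability is NP-complete when every literal occurs at most twice [22]. We may assume that no clause contains a variable twice. Let L exceed the total number of occurrences.

For each variable take a clique. Two disjoint edges in it represent the two literals and have weight L, and its other edges have weight 2L. For each clause take a vertex with t−1 pendant edges of weight L. For each occurrence of a literal, join the clause vertex to an end of the literal's edge by an edge of weight 1, using different ends for different occurrences.

An optimal solution contains all pendant edges and omits exactly one literal edge from each clique. Regard that literal as true. The number of unit edges is then the number of satisfied clauses. ∎

It is convenient to work with factors and costs. We may assume t < |V(G)|. Let H consist of two disjoint copies of G with costs c = −w, together with t parallel edges of cost 0 between the two copies of each vertex. A ***factor*** is a clique-free edge set with all degrees equal to t. The parallel edges form a factor, and a minimum cost factor restricts to an optimal solution in each copy of G. Put n = |V(H)|. Every factor has m = nt/2 edges.

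We use the following theorem of Frank and Tardos [4]. Given a rational vector w of dimension e and an integer N, one can compute in strongly polynomial time an integer vector w′, with entries of size polynomial in e and log N, such that w·a and w′·a have the same sign for all integer vectors a with ‖a‖₁ < N.

Being vertex-induced on a clique is equivalent to the equations w(uv) + w(xy) = w(ux) + w(vy) for distinct vertices u, v, x, y. Taking N = |E(G)| + 1 therefore preserves this property and the optimal solutions. So it suffices to give a polynomial algorithm for integer costs. Let C ≥ 1 bound their absolute values.

## 3 Outline of the Algorithm

The edges of H are called ***real***. For every pair uv of vertices, including u = v, we add an unlimited supply of ***virtual*** edges uv, each of cost ρ(uv). We call ρ the *prices*. Virtual edges belong to no forbidden clique, and from now on factors may use them. A ***witness*** W_{uv} is a factor containing a virtual edge uv.

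The main ingredient is the following test, proved in Section 5.

**Theorem 3.** *There is an integer polynomial Λ = Λ(n) ≥ 1 with the following property. Suppose we are given prices ρ, numbers z and ε > 0, and a witness of cost at most z for every pair. In polynomial time one can either find a factor of cost less than z − ε, or conclude that every factor has cost at least z − Λε.*

The algorithm keeps a list of factors and gives a discount to the virtual edges that are rare in the list. Let Π = n(n+1)/2, k = 8Λm²(m+1) and N = Πk + 1.

**Algorithm 1.** *Computing a minimum cost factor of H.*

1. Set ρ = 0, z = mC and Δ = 2mC. Let M be a real factor. Choose witnesses consisting of virtual edges only.
2. If Δ < 1, return M. Otherwise set h = (2m+2)Δ/k and ε = 2hm², and form a list of N copies of M.
3. Let ν(uv) be the total number of virtual edges uv in the list. Set ρ′(uv) = ρ(uv) + 2Δ − h·max{0, k − ν(uv)}. Let z′ be the largest cost of a member of the list under ρ′.
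4. If a member of the list, a witness or M costs less than z′ − ε under ρ′, put a copy of it in place of a most expensive member and go to Step 3.
5. Apply Theorem 3 to ρ′, z′ and ε, with witnesses taken from the list. If it returns a factor, put that factor in place of a most expensive member and go to Step 3.
6. Take new witnesses and a new real factor M from the list. Replace ρ, z, Δ by ρ′, z′, Δ/2 and go to Step 2.

**Claim 1.** *Algorithm 1 is well defined, runs in polynomial time and returns a minimum cost real factor.*

Claim 1 implies Theorem 1. Its proof is in Section 6.

## 4 Exchanging edges between clique-free t-matchings

In this section we prove Theorem 2. By symmetry assume deg_X(u) < deg_Y(u). Edges of X∖Y are ***red***, edges of Y∖X are ***blue***, and edges of X ∩ Y are ***common***.

At every vertex where the degrees differ, attach pendant edges of weight 0 in the colour that is lacking, until the degrees agree. Call their new ends *terminals*. Fix a red pendant edge e₀ at u. We shall change X and Y so that e₀ and exactly one other pendant edge switch sides, while the degrees of all non-terminals are preserved. Deleting the pendant edges then gives X′ and Y′.

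### 4.1 Gadgets

We apply the first gadget as long as possible, and then the second as long as possible. Edges created or moved by a gadget are not ordinary, and a clique that loses an edge ceases to be forbidden.

**The square gadget.** Suppose that a cycle a a′ x′ x of ordinary edges has aa′ blue, xx′ red, and ax, a′x′ common, and that w is induced on it by potentials p. Delete its four edges. Add a new vertex with a blue edge to a and a red edge to x′. Add another new vertex with a blue edge to a′ and a red edge to x. The new edge at an old vertex v has weight p(v).

A solution of the new instance uses one edge at each new vertex, and so selects two adjacent vertices of the square. Replace these two edges by the three-edge path of the square whose inner vertices are the selected ones. This restores the degrees and adds the constant p(a) + p(a′) + p(x) + p(x′) to the weight. The four vertices now lie in one component, and an edge between them is missing. Hence no clique passes through any of them.

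**The splitting gadget.** A ***block*** is the vertex set of a component of the graph of common edges, possibly a single vertex. Suppose that y has a red ordinary edge yx and a blue ordinary edge ya, with x and a in the same block. Move the ends of these two edges from y to a new vertex.

The solutions constructed in Section 4.2 contain all remaining common edges and exactly one of these two edges. After the splitting is undone, y, x and a lie in one component, and one of yx, ya is missing. Hence no clique passes through y.

It therefore suffices to treat an instance to which neither gadget applies. In particular:

> (∗) No vertex has both a red and a blue ordinary edge into the same block.

A forbidden clique K ⊆ X ∪ Y is ***live*** if it contains every common edge at its vertices. Its vertex set is then a union of blocks. It has edges of both colours, because X and Y are clique-free. A red or blue ordinary edge is ***inner*** if its ends lie in the same block. A live clique contains every inner edge at its vertices. By (∗), the inner edges at a vertex all have the same colour.

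A live clique K is ***red-critical*** if all its red edges lie inside one block Q and some vertex of Q meets no red edge of K. ***Blue-critical*** cliques are defined symmetrically.

**Lemma 1.** *Let K be red-critical with block Q.*

1. *Every vertex of Q meets a blue edge of K.*
2. *If L ≠ K is a live clique meeting Q, then all edges of L between Q and V(L)∖V(K) are red. In particular, L is not red-critical.*

*Proof.* (1) The edges of K leaving Q are blue, so it suffices to exclude V(K) = Q. In that case take a red edge xx′ and a blue edge aa′ of K. By (∗) they are disjoint and the edges of K between them are common. The square gadget would then apply.

(2) Let v ∈ Q meet no red edge of K. All t edges of Y at v belong to K. So for a ∈ V(L)∖V(K), the edge av is red. The edges from a to Q are not common, and by (∗) they are all red. ∎

### 4.2 Constructing the exchange

For a set Z of red and blue edges, write X_Z = X ⊕ Z and Y_Z = Y ⊕ Z. Edges of Z are called *used*. We maintain a set Z containing e₀ and a vertex called the ***head***. At the head, one colour has one more edge-end in Z than the other. At all other vertices, except the terminal of e₀, the colours are balanced in Z. We also maintain two invariants.

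- **(I1)** Every forbidden clique in X_Z or Y_Z contains the head.
- **(I2)** Let y be a vertex other than the head. If y has an inner red edge, then the edges of X_Z at y are not the edges at y of a red-critical clique. The symmetric statement holds for inner blue edges, Y_Z and blue-critical cliques.

We start with Z = {e₀} and head u. Then (I2) holds by Lemma 1(1). We stop when the head is a terminal. At that point X_Z and Y_Z are clique-free by (I1), and they are the required sets.

Let the head v be a non-terminal. By symmetry assume that blue has the surplus at v. Then Y_Z has degree at most t−1 at v, so it is clique-free. Among the unused edge-ends at v, red has a surplus of one.

The set X_Z contains at most one forbidden clique. Indeed, two such cliques would share a neighbour of v, and that neighbour has degree at most t.

A *forward move* adds an unused red edge at v to Z and makes its other end the head. Any clique created in Y_Z contains the new head. After the move X_Z is a t-matching, so any forbidden clique in it is live.

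*Case 1: v has an unused inner red edge.* Move forward along it. Every live clique through v contains this edge, so both invariants are preserved.

*Case 2: v has an unused inner blue edge.* No live clique through v is contained in X_Z, so every forward move preserves (I1). There are at least two unused red edge-ends at v. A loop leaves the head in place. By Lemma 1(2), at most one non-loop edge violates (I2) at v. So a suitable move exists.

*Case 3: all inner edges at v are used.* Then (I2) holds at v after any forward move. If X_Z contains no forbidden clique, any forward move will do. If it contains one, say K, and K has a red edge at v, we move along that edge.

It remains to treat the situation in which K has no red edge at v. The only edge of X_Z at v outside K is then red, so K is live. If all red edges of K were inside the block of v, then K would be red-critical and their ends would violate (I2). So K has a red edge xy with x outside the block of v. The edge vx is blue. By (∗), y is also outside the block of v, so vy is blue as well.

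At most one of Y_Z + vx and Y_Z + vy contains a forbidden clique. Otherwise both cliques would contain the t−1 neighbours of v in Y_Z, and each of these neighbours would have degree t+1 in Y_Z. Say that Y_Z + vx is clique-free.

The vertex x is balanced and has the unused red edge xy, so it has an unused blue edge xs. Put Z′ = Z − vx + xs, with head s. We check the invariants.

The set Y_{Z′} is clique-free, as a subset of Y_Z + vx. A forbidden clique in X_{Z′} would contain xs and have vertex set V(K) − v + s, with s ∉ V(K). It would then contain ys, but all edges of X_Z at y lie in K. So X_{Z′} is clique-free too.

The edge vx is not inner. Hence (I2) holds at v. Any inner blue edges at x belong to K and remain used. Finally, suppose that x has an inner red edge and that its edges in X_{Z′} are those of a red-critical clique L. Then v ∈ V(K)∖V(L). By Lemma 1(2), applied to L, the edge vx is red, a contradiction.

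So both invariants hold for Z′, and |Z′| = |Z|. Since X_{Z′} is clique-free, we next either stop or move forward. Thus |Z| grows at least every second step, and Theorem 2 follows. ∎

### 4.3 Decomposing a difference

**Lemma 2.** *Let A and Y be clique-free t-matchings. In polynomial time one can find clique-free t-matchings A₀, P₁, …, P_j ⊆ A ∪ Y with the following properties. The set A₀ has the same degrees as A. Each deg_{P_i} arises from deg_A by two steps towards deg_Y, and all these steps add up to deg_Y − deg_A. Moreover,*

c(Y) = c(A₀) + Σ_i (c(P_i) − c(A)).

*Proof.* While the degrees differ, apply Theorem 2 to A and Y. Record the first output as the next P_i and replace Y by the second. The final Y is A₀. ∎

## 5 Testing the prices

In this section we prove Theorem 3. The proof constructs polynomially many factors. If one of them is cheap enough, we return it. So we may always assume that the factors we construct are not too cheap.

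### 5.1 The prices form a tree metric

Subtract ρ(vv)/2 from the cost of every edge-end at v, for all v. This changes the cost of every factor by the same amount, and we adjust z accordingly. The costs remain vertex-induced on forbidden cliques, and virtual loops now cost 0. Let d(u,v) be the new cost of a virtual edge uv.

**Lemma 3.** *Either we find a factor of cost less than z − ε, or all vertices u, v, x, y, not necessarily distinct, satisfy*

d(u,v) + d(x,y) ≤ max{d(u,x) + d(v,y), d(u,y) + d(v,x)} + 2ε.

*Proof.* This is trivial if {u,v} and {x,y} meet. Otherwise delete a virtual edge uv from W_{uv} and a virtual edge xy from W_{xy}, and apply Theorem 2 at u. The two outputs are completed to factors by adding, between them, either the virtual edges ux and vy or the virtual edges uy and vx. Each of these factors costs at least z − ε. ∎

We now use Gromov's tree approximation [6]. Adding 2ε to all off-diagonal values of d gives a metric d′ that satisfies the same inequality. Fix a vertex r and put

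(u|v) = (d′(r,u) + d′(r,v) − d′(u,v))/2.

Then (u|v) ≥ min{(u|x), (x|v)} − ε. Let ⟨u|v⟩ be the maximum, over vertex sequences from u to v, of the smallest value of (·|·) on consecutive terms. We have

0 ≤ ⟨u|v⟩ − (u|v) ≤ nε and ⟨u|v⟩ ≥ min{⟨u|x⟩, ⟨x|v⟩}.

Take an interval of length d′(r,v) for every v, and glue the intervals of u and v along initial segments of length ⟨u|v⟩. The result is a tree T with O(n) nodes and edge lengths ℓ. Let π(v) be the node at the end of the interval of v. The distance between π(u) and π(v) differs from d(u,v) by at most (2n+2)ε.

From now on, d denotes this tree distance, and a virtual edge uv costs d(u,v). The ***excess*** of a factor is its cost minus z. Put η₀ = (m(2n+2) + 1)ε. The witnesses have excess at most η₀. It suffices either to find a factor of excess less than −η₀, or to show that every factor has excess at least −n^{O(1)}η₀.

For an edge set R, let J(R) be the set of edges of T that lie on an odd number of the paths between π(u) and π(v), uv ∈ R. This set depends only on the degrees of R. For any prescribed degrees with even sum, there is a set V₀ of virtual edges with these degrees and with cost ℓ(J(V₀)). To find it, pair up the required edge-ends from the leaves of T towards the root.

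We shall also use instances in which some real edges are deleted and O(n) new vertices are added. A new vertex is placed at a node of T, meets only virtual edges, and has degree 1 in every factor. Each instance has a *tolerance* η, and has witnesses of excess at most η for all pairs of original vertices. An ***improvement*** is a factor of excess less than −η. We write a ≲ b for a ≤ b + n^{O(1)}η, with an absolute exponent.

### 5.2 A single forbidden clique

Fix a forbidden clique K with vertex set S, and write c(xy) = −q(x) − q(y) on its edges. For x, y ∈ S put δ(x,y) = d(x,y) + q(x) + q(y).

An ***outer solution*** is a clique-free t-matching R that has no edge of K and has the degrees of a factor outside S. Its ***ports*** are the vertices x ∈ S, each taken deg_R(x) times. Its ***value*** is

γ(R) = c(R) + c(K) + Σ_{x∈S} q(x) deg_R(x) − z.

If F ⊆ K has the same degrees on S as R, then R ∪ (K∖F) has the degrees of a factor and cost z + γ(R).

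A multiset of ports of even size is ***safe*** if all multiplicities are at most 2 and either some multiplicity is 1 or there are exactly three distinct ports. Safe ports are the degrees of some F ⊆ K that is a triangle or a nonempty union of disjoint paths.

For such an F, the set R ∪ (K∖F) is clique-free. Indeed, a forbidden clique in it would meet S and be a component different from K. Then F would contain a spanning complete bipartite subgraph of K. Since t ≥ 3, such a subgraph contains a 4-cycle or a vertex of degree at least 3. Consequently, *an outer solution with safe ports and value less than −η gives an improvement.*

**Lemma 4.** *Let A be an outer solution without ports, with γ(A) = −κ. Let θ ≥ η and κ > 20θ. In polynomial time we find an improvement, or find an outer solution without ports of value less than −κ − θ, or conclude that all of the following hold.*

- *(a) For every witness W, the set K∖W has the degrees of a path or a triangle.*
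- *(b) Every nonempty F ⊆ K satisfies ℓ(J(F)) − c(F) ≥ κ − 3θ.*
- *(c) For all x, y ∈ S there is a set C_{xy} of virtual edges on S that contains xy, has safe degrees, and has total δ-value at most κ + 12θ.*
- *(d) Some edge uv of K satisfies K∖W_{uv} = {uv} and δ(u,v) ≥ κ − 3θ.*

*Proof.* Assume that neither of the first two outcomes occurs in the constructions below. The *charge* of an outer solution is γ + κ. So the solutions we construct have charge at least −θ if they have no ports, and at least κ − θ if their ports are safe.

A *piece* is an outer solution with two ports. It is a *link* if they differ and a *loop* if they coincide. The *virtual piece* xy is A together with a virtual edge xy. Its charge is δ(x,y).

For each witness W = W_{uv}, apply Lemma 2 to A and W∖K. If u, v ∈ S, first remove a virtual edge uv and count it as a virtual piece. We obtain a collection 𝒫(W) of pieces whose ports add up to the degrees of K∖W, and whose total charge is at most κ + 2θ. Let 𝒫 consist of all these pieces and all virtual pieces.

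A collection of pieces from 𝒫 is *elementary* if it consists of

- one link and any number of loops, at distinct vertices other than the ports of the link, or
- at least three loops at distinct vertices.

*An elementary collection of at most three pieces has charge at least κ − 3θ.* To see this, let R be its link, or one of its loops if it has no link. For each remaining loop, say at x, apply Theorem 2 to R and that loop, starting at x. This preserves the total charge. There are two possible outcomes:

- R gains both ports of the loop, and the other output has no ports.
- R trades one of its ports for x, and the other output is a link.

In both cases discard the other output, whose charge is at least −θ. At the end R has safe ports, which proves the bound. We carry this out for all such collections, of which there are polynomially many.

In particular, at most two vertices carry a loop of charge less than κ/4. So an elementary collection of more than three pieces has charge at least κ − 3θ + κ/4, which exceeds κ + 2θ.

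*A collection whose ports add up to the degrees of a nonempty F ⊆ K splits into elementary collections.* View its pieces as edges on S. Together with F they decompose into closed trails that alternate between pieces and edges of F. A trail that passes a vertex three times passes it twice in the same direction and can be split. So we may assume that each trail passes each vertex at most twice.

If a trail contains a link, group all its loops with one link and let its other links stand alone. Otherwise its edges of F form a simple 2-regular graph, so it has at least three loops. This proves the splitting.

Since 2(κ − 3θ) > κ + 2θ, each 𝒫(W) is a single elementary collection of at most three pieces. This gives (a).

For (b), choose virtual edges with the same degrees as F and cost ℓ(J(F)). The corresponding virtual pieces have total charge ℓ(J(F)) − c(F), and they split into elementary collections.

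For (c), let P ∈ 𝒫 have ports x and y. Substituting P for the virtual piece xy in 𝒫(W_{xy}) gives an elementary collection. Hence P has charge at least δ(x,y) − 5θ. Now replace the at most two other pieces of 𝒫(W_{xy}) by virtual ones. The total charge grows by at most 10θ.

For (d), choose distinct u, v ∈ S so that all loops at other vertices have charge at least κ/4. The virtual link uv has charge δ(u,v) ≥ κ − 3θ, so 𝒫(W_{uv}) contains no loop. ∎

### 5.3 Problematic cliques

Return to the original instance, with η = η₀. For a real edge e = uv put d(e) = d(u,v) and δ(e) = d(e) − c(e).

**Definition 1.** A forbidden clique K is ***problematic*** if it has an edge uv with K∖W_{uv} = {uv} and δ(uv) > 41η₀.

There are polynomially many such cliques, and they can be read off the witnesses. For a problematic K, deleting the edges of K and the virtual edge uv from W_{uv} gives an outer solution A without ports. Its value is −κ, where |κ − δ(uv)| ≤ η₀.

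Apply Lemma 4 with θ = 2η₀. Its second outcome yields an improvement when the virtual edge uv is added. So we may assume that (a)–(c) hold for every problematic clique.

**Lemma 5.** *Problematic cliques are pairwise vertex-disjoint.*

*Proof.* Suppose that distinct problematic cliques K and K′ meet. In the witness W that makes K problematic, no edge leaves V(K). Hence K′∖W contains all edges between V(K′) ∩ V(K) and V(K′)∖V(K). This contradicts (a) for K′. ∎

A ***module*** is a problematic clique, a real edge in no problematic clique, or a virtual edge. By Lemma 5 the modules partition the edges. We assign to each module μ a number β_μ and a set J_μ ⊆ E(T).

- **Plain edges.** These are the virtual edges and the real edge modules with δ(e) ≤ 41η₀. Put β_e = 0 and J_e = ∅.
- **Negative edges.** These are the remaining edge modules. Put β_e = c(e) and J_e = J({e}).
- **Cliques.** Let T_K be the edge set of the subtree of T spanned by π(V(K)). Put β_K = c(K) + κ − ℓ(T_K) and J_K = J(K) ⊕ T_K.

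If e = uv is negative, then W_{uv} contains e. Otherwise, replacing the virtual edge uv by e would give an improvement or exhibit a problematic clique containing e. Replacing both e and the virtual edge by two loops now shows that c(e) ≤ −d(e) + 2η₀.

For a factor X put D_μ(X) = J(X ∩ μ) ⊕ J_μ. Every factor and every module satisfy

c(X ∩ μ) ≥ β_μ + ℓ(D_μ(X)) − 41η₀.  (1)

For edge modules this follows from the preceding remarks. For a clique, put F = K∖X. Then D_K(X) = T_K∖J(F), so (1) follows from (b).

### 5.4 Detaching a module

Let μ be a negative edge or a problematic clique. To ***detach*** μ from an instance, do the following:

- delete the edges of μ;
- add a new vertex at each node of T that has odd degree in J_μ;
- replace z by z − β_μ.

A factor X becomes a factor of the new instance when X ∩ μ is replaced by virtual edges of total cost ℓ(D_μ(X)). By (1), its excess grows by at most 41η₀. We transfer the witnesses in this way. They keep their virtual edges and their real edges outside μ.

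**Lemma 6.** *Let I be the original instance, or the instance obtained by detaching one module other than μ. Let its tolerance be η ≥ η₀. Let Y be a factor of the instance obtained from I by detaching μ. In polynomial time we find an improvement in I, or conclude that Y has excess ≳ 0.*

*Proof.* Below, z refers to I. Assuming that no improvement is found, we show that c(Y) ≳ z − β_μ.

**Case 1: μ is a clique K.** The transferred witness gives an outer solution A of I without ports, with c(A) ≲ z − c(K) − κ.

Adding any set C_{xy} from (c) to an outer solution A₀ without ports makes its ports safe. Hence

c(A₀) ≳ z − c(K) − κ.

Likewise, adding C_{xy} − xy to an outer solution P with ports x, y gives γ(P) ≳ δ(x,y) − κ. Therefore

c(P) − c(A) ≳ d(x,y).  (2)

Apply Lemma 2 to A and Y. Each P_i has two more edge-ends than A, at vertices p and p′ that are in V(K) or were just added. All these vertices lie in the subtree spanned by π(V(K)). So we can choose x, y ∈ V(K) such that π(x), π(p), π(p′), π(y) lie in this order on a path of T. We take x = p if p ∈ V(K), and y = p′ if p′ ∈ V(K).

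Moving the virtual edge-ends from the added vertices to x and y raises the cost by at most d(x,p) + d(p′,y). So (2) gives

c(P_i) − c(A) ≳ d(p,p′).

Altogether these ends comprise t at each vertex of K and one at each added vertex. The paths between the pairs π(p), π(p′) thus add up modulo 2 to J(K) ⊕ J_K = T_K. It follows that

c(Y) ≳ z − c(K) − κ + ℓ(T_K) = z − β_K.

**Case 2: μ is a negative edge e = uv.** Say that a clique-free t-matching of I has *type* (i,j) if it avoids e and has the degrees of a factor, except that it lacks i edge-ends at u and j at v.

We first show that

c(R) ≥ z − c(e) − 100η for R of type (1,1).  (3)

This is clear if R + e is clique-free. Otherwise R + e contains exactly one forbidden clique K. It contains e, so it is not problematic. If (3) fails, then R∖K is an outer solution for K without ports, and its value −κ satisfies κ > 100η.

Apply Lemma 4 with θ = κ/21. Conclusion (d) is impossible, since κ − 3θ > 41η₀ would make K problematic. So we find an improvement, or we multiply κ by at least 22/21 and repeat. Costs are bounded, so the number of repetitions is polynomial in the size of the input numbers. This proves (3).

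Put σ = −c(e) − d(e). Adding a virtual edge uv and using (3) gives

c(R) ≳ z + σ for R of type (2,2).  (4)

We claim that (4) holds for type (0,2) as well, and hence by symmetry for type (2,0). Let R have type (0,2). Obtain R′ from W_{uu} by deleting a virtual loop at u, and deleting e if it is present. Apply Theorem 2 to R and R′ at v.

- If e was present, R′ has type (3,1) and cost ≲ z − c(e). The outputs have types (1,1) and (2,2).
- If e was absent, R′ has type (2,0) and cost ≲ z. The outputs have types (0,0) and (2,2), or both have type (1,1).

In each case the claim follows from (3) and (4). In the last case we also use −2c(e) ≥ σ, which holds because δ(e) > 0.

Let B be W_{uv} without e and without a virtual edge uv. It has type (2,2) and c(B) ≲ z + σ. Apply Lemma 2 to B and Y. The added vertices, if any, lie at π(u) and π(v), so their edge-ends can be moved to u and v at no cost. Each P_i then has type (0,2), (2,0) or (1,1). Hence c(P_i) − c(B) ≳ 0, and c(P_i) − c(B) ≳ d(e) for type (1,1).

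If π(u) ≠ π(v), then exactly three of the steps occur at π(u), so some P_i has type (1,1). If π(u) = π(v), then d(e) = 0. Applying (4) to the set A₀ of Lemma 2, we obtain in both cases

c(Y) ≳ z + σ + d(e) = z − β_e. ∎

### 5.5 Proof of Theorem 3

In this subsection ≲ refers to η₀. Let X be any witness. We consider the real modules and the virtual edges of X, which are polynomially many. Put

D_μ = D_μ(X) and s_μ = c(X ∩ μ) − β_μ − ℓ(D_μ).

By (1), s_μ ≳ 0.

Take two distinct modules μ and μ′, and detach those of them that are not plain. Replace X ∩ (μ ∪ μ′) by virtual edges of total cost ℓ(D_μ ⊕ D_{μ′}). This gives a factor of the resulting instance, with excess

c(X) − z − s_μ − s_{μ′} − 2ℓ(D_μ ∩ D_{μ′}).

Apply Lemma 6 at most twice. If two modules were detached, give the intermediate instance a tolerance n^{O(1)}η₀ so large that, by Lemma 6, any improvement in it yields one in the original instance. Either we find an improvement in the original instance, or the displayed excess is ≳ 0.

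So we may assume that s_μ ≲ 0 and ℓ(D_μ ∩ D_{μ′}) ≲ 0 for all μ ≠ μ′. Let D be the symmetric difference of all the sets D_μ. Then

z ≲ c(X) ≲ Σ_μ β_μ + Σ_μ ℓ(D_μ) ≲ Σ_μ β_μ + ℓ(D).

Now let Y be an arbitrary factor. Since J(Y) = J(X), the symmetric difference of the sets D_μ(Y), taken over the real modules and the virtual edges of Y, is again D. Summing (1) gives

c(Y) ≳ Σ_μ β_μ + ℓ(D) ≳ z.

As η₀ = n^{O(1)}ε, this proves Theorem 3. ∎

## 6 Running time analysis

We prove Claim 1. We show that whenever Step 2 is reached, the following holds under the prices ρ:

> M is a real factor. M and all witnesses cost at most z. Every factor costs at least z − Δ.

This is true after Step 1. When Δ < 1, it implies that M is optimal, because real factors have integer costs.

Consider one phase, that is, one value of Δ. By the choice of k we have ε = Δ/(2Λ).

**Steps 5 and 6 are well defined.** Suppose Step 5 is reached. Since M did not enter the list in Step 4, we have z′ ≤ z + ε.

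Fewer than Πk virtual edges in the list belong to pairs with ν < k. So some member uses only virtual edges of price ρ + 2Δ. If it had a virtual edge, it would cost at least z + Δ > z′. Hence this member is real, and z′ ≥ z − Δ.

If ν(uv) = 0 for some pair, then under ρ′ the old witness W_{uv} costs at most

z + 2mΔ − hk = z − 2Δ < z′ − ε.

It would then have entered the list in Step 4. So the list contains a witness for every pair.

If Theorem 3 returns no factor, then every factor costs at least z′ − Λε = z′ − Δ/2 under ρ′. Thus Step 6 restores the invariant.

**A phase makes polynomially many replacements.** Let Ψ be the total cost of the list under the prices ρ + 2Δ, plus

(h/2) Σ_{uv} max{0, k − ν(uv)}².

Each summand, as a function of ν(uv), has an h-Lipschitz derivative equal to ρ′(uv) − ρ(uv) − 2Δ. When one member is replaced, the squares of the changes of the numbers ν(uv) add up to at most 2m². The new member is cheaper under ρ′ by more than ε. Therefore Ψ drops by more than ε − hm² = hm².

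Initially Ψ ≤ Nz + Πhk²/2, and always Ψ ≥ N(z − Δ). So a phase makes at most

(NΔ + Πhk²/2)/(hm²) = n^{O(1)}

replacements.

There are O(log(mC)) phases, and all prices have polynomial size. This proves Claim 1. Together with the preprocessing in Section 2, it proves Theorem 1. ∎

## 7 Conclusion

For every t ≥ 3, the weighted K_{t+1}-free t-matching problem is solvable in strongly polynomial time in all graphs when the weights are vertex-induced on the forbidden cliques. For arbitrary weights it is NP-hard. The degree of our polynomial is large, and we have not tried to reduce it.

We have not settled the corresponding problems for K_{t,t} and the other t-regular complete partite graphs. Sections 4.3, 5.1 and 6 depend on the forbidden subgraphs only through Theorems 2 and 3. The first missing step is therefore an analogue of Theorem 2. Our proof of it uses the fact that the head is adjacent to both ends of a red edge, which fails in K_{t,t}.
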